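\documentclass[a4paper]{scrartcl}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\UT}{UT}
\DeclareMathOperator{\diag}{diag}

\title{On the diameter of moduli spaces of Ricci-flat metrics}
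\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a Ricci-flat metric with non-trivial deformations need not be
deformable to a collapsing limit. More precisely, we construct closed manifolds
whose moduli spaces of unit volume Ricci-flat metrics have components of
arbitrarily large dimension which have finite diameter in the $L^2$ metric and
consist of metrics of uniformly bounded diameter. Thus the fixed-volume
Riemannian version of the conjecture of Ooguri and Vafa on points at infinite
distance is false. We also construct a closed manifold which carries a continuum
of Ricci-flat structures but no collapsing sequence of metrics with non-negative
scalar curvature.
\end{abstract}

\section{Introduction}

Let $M$ be a closed connected smooth manifold and let $\M(M)$ be the moduli
space of Ricci-flat metrics of volume one on $M$. There are two natural ways in
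which a sequence in $\M(M)$ can go to infinity. It can leave every bounded set
of the $L^2$ metric on $\M(M)$. Or it can \emph{collapse}, which means that the
diameters of the Riemannian metrics tend to infinity. This paper is about the
following question.

\begin{quote}
\emph{Let $\CC$ be a connected component of $\M(M)$ of positive dimension. Must
$\CC$ have infinite diameter? Must it contain a collapsing sequence?}
\end{quote}

The first part is the fixed-volume Riemannian version of the conjecture of
Ooguri and Vafa \cite[Conjecture 1]{OV} that moduli spaces of vacua contain
points at arbitrarily large distance from each other. Collapsing limits are also
the starting point of the metric approach to mirror symmetry \cite{GW,KS}.

The classical examples suggest a positive answer. By a theorem of Hiss and
Szczepa\'nski \cite{HS}, closed flat manifolds of dimension at least two have
reducible holonomy, and so all of them collapse; see Bettiol, Derdzinski and
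Piccione \cite{BDP}. Riemannian products collapse by scaling the factors against
each other. For the K3 manifold, Anderson \cite{An} showed that the completion
of the moduli space is a non-compact locally symmetric space whose ends
correspond to collapse.

There are also degenerations which do not collapse. By work of C.-L.~Wang
\cite{WaC}, Rong and Zhang \cite{RZ}, Tosatti \cite{To2} and Takayama \cite{Ta},
a one-parameter degeneration of polarized Calabi--Yau manifolds is at finite
distance exactly when it is non-collapsed, and this happens if the limit has
canonical singularities. Moreover, some families of Calabi--Yau manifolds have
no maximal degeneration \cite{GvG,Ro}. But these results concern particular
families of complex structures. To answer the question negatively, one has to
control \emph{all} Ricci-flat deformations, including those which move the
K\"ahler class.

Our main result answers both parts of the question in the negative.

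\begin{theorem}\label{thm:main}
For every integer $j\geq 2$ there are a closed manifold $M$ with finite
fundamental group and a connected component $\CC$ of $\M(M)$ with the following
properties.
\begin{enumerate}
\item $\CC$ is an orbifold of dimension $2^j-2$. It is also a component of the
moduli space of all unit volume Einstein metrics on $M$.
\item $\CC$ has finite diameter with respect to the $L^2$ metric.
\item There is a constant $D$ such that $\diam(M,g)\leq D$ for all
$[g]\in\CC$.
\end{enumerate}
\end{theorem}

We know of no earlier example of a component of positive dimension for which (2)
or (3) has been established. The Bishop--Gromov inequality and the estimate
$\lambda_1\geq\pi^2/\diam^2$ of Zhong and Yang \cite{ZY} give the following
consequence.

\begin{cor}
There are components of moduli spaces of unit volume Ricci-flat metrics, of
arbitrarily large dimension, on which the volumes of unit balls and the first
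non-zero eigenvalue of the Laplacian are bounded away from zero.
\end{cor}

Theorem \ref{thm:main} makes no statement about other components of $\M(M)$. In
our second result we control all of them.

\begin{theorem}\label{thm:K3}
There is a closed manifold $M$ which carries a continuum of pairwise
non-isometric Ricci-flat K\"ahler metrics of volume one, and a constant $D$, such
that every Riemannian metric $g$ of non-negative scalar curvature on $M$
satisfies
\[
\diam(M,g)\leq D\,\vol(M,g)^{1/\dim M}.
\]
\end{theorem}

\begin{remark}
In the physical setting of \cite{OV} the volume is itself a modulus, and it
always provides points at infinite distance. So our examples do not contradict
the conjecture in that setting. They show that the volume can be the only source
of such points, however many other moduli there are.
\end{remark}

\begin{remark}
The components in Theorem \ref{thm:main} are not compact, because singularities
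form at finite distance. We do not know whether $\M(M)$ can have a compact
component of positive dimension. The dimensions of our manifolds are very large,
and we have not tried to reduce them.
\end{remark}

The proofs have two steps. First, let a finite $2$-group $H$ act on a simply
connected Calabi--Yau manifold $Z$, and suppose that one central involution acts
freely. All other elements may have fixed points. We construct a \emph{free}
action of another group $\Gamma$ on a power $Z^k$ such that the Ricci-flat
deformations of $Z^k/\Gamma$ are precisely the $H$-invariant deformations of $Z$.
Since $\Gamma$ permutes the factors transitively, they cannot be scaled against
each other.

Second, we find actions whose invariant deformations do not collapse. For
Theorem \ref{thm:main} we use hypersurfaces defined by sums of binary forms and
powers. Subfamilies of this kind were studied by Viehweg and Zuo \cite{VZ}, and
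the metric which appears on the space of binary forms is the complex hyperbolic
metric of Deligne and Mostow \cite{DM} and Thurston \cite{Th}. The group is
chosen so that half of the roots of a binary form can never come together. For
Theorem \ref{thm:K3} we use a Kummer surface. There we split the universal
covering of an arbitrary metric and map one factor to an arithmetic quotient, as
Tuschmann and Wiemeler \cite{TW} do with the flat factor.

Section \ref{sec:prelim} contains definitions, the results from deformation
theory that we use, and a diameter estimate. The free actions are constructed in
Section \ref{sec:free}. In Section \ref{sec:hyp} we describe the component $\CC$,
and in Section \ref{sec:diam} we finish the proof of Theorem \ref{thm:main}.
Theorem \ref{thm:K3} is proved in Section \ref{sec:K3}.

\section{Moduli spaces of Ricci-flat metrics and Calabi--Yau manifolds}
\label{sec:prelim}

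\subsection{Moduli spaces and the $L^2$ metric}

\begin{definition}
Let $M$ be a closed connected manifold.
\begin{enumerate}
\item $\M(M)$ is the space of unit volume Ricci-flat metrics on $M$, with the
$C^\infty$-topology, divided by the action of $\Diff(M)$.
\item The \emph{$L^2$ distance} between two points of $\M(M)$ is the infimum of
$\int\|\dot g_t\|_{L^2(g_t)}\,dt$ over all piecewise smooth paths $g_t$ of unit
volume Ricci-flat metrics which join representatives of these points.
\item For a Ricci-flat metric $g$, the space $\E(g)$ of \emph{infinitesimal
Einstein deformations} consists of the trace-free and divergence-free symmetric
$2$-tensors in the kernel of the Lichnerowicz Laplacian $\Delta_L$.
\end{enumerate}
\end{definition}

For a path as in (2), $\dot g_t$ is the sum of an element of $\E(g_t)$, which we
call its \emph{essential part}, and a Lie derivative of $g_t$. The latter can be
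removed by an isotopy. So only essential parts matter for the $L^2$ distance.

We use the following results of Ebin and Koiso; see \cite{Ko} and
\cite[Chapter 12]{Be}.

\begin{theorem}\label{thm:koiso}
Let $g$ be a unit volume Ricci-flat metric on $M$. There is a slice $S$ through
$g$ for the action of $\Diff(M)$ on unit volume metrics, tangent to the
divergence-free tensors. The quotient of $S$ by the isometry group of $g$ is a
neighborhood of $[g]$ in the moduli space of all unit volume metrics. The
Einstein metrics in $S$ close to $g$ lie in a finite-dimensional submanifold
$W\subset S$ with $T_gW=\E(g)$.
\end{theorem}

\subsection{Calabi--Yau manifolds}

Let $Z$ be a simply connected compact K\"ahler manifold with trivial canonical
bundle. Each K\"ahler class contains a unique Ricci-flat K\"ahler metric $g$
\cite{Ya}. We need the following standard facts.

\begin{enumerate}
\item[(F1)] The operator $\Delta_L$ of $g$ is non-negative and has kernel
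$\R g\oplus\E(g)$. If $b_2(Z)=1$, then $\E(g)$ consists of anti-Hermitian tensors
and is naturally isomorphic to $H^1(Z,T_Z)$. Up to sign, multiplication by $i$
corresponds to $h\mapsto h(J\cdot,\cdot)$. See \cite{Ko} and
\cite[Chapter 12]{Be}.

\item[(F2)] For a smooth family of such manifolds with $b_2=1$ and constant
K\"ahler class, the metrics vary smoothly, and the essential part of $\dot g$
corresponds under (F1), suitably normalized, to the Kodaira--Spencer class. Its
$L^2$ norm is a constant multiple of the Weil--Petersson norm. For a holomorphic
family with holomorphically varying volume forms $\Omega$, the Weil--Petersson
form is a positive constant multiple of
$-i\partial\bar\partial\log\int_Z|\Omega|^2$. See \cite{Ko,Ti,Tod}.

\item[(F3)] Let $Z=\{f=0\}\subset\PP^{d-1}$ be a smooth hypersurface of degree
$d\geq5$. Then $Z$ is simply connected, its canonical bundle is trivial, and
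$b_2(Z)=1$. The Kodaira--Spencer map identifies $H^1(Z,T_Z)$ with the space of
forms of degree $d$ modulo the Jacobian ideal of $f$. See \cite{Vo}.
\end{enumerate}

\subsection{A diameter estimate}

The next lemma combines an argument of Demailly, Peternell and Schneider
\cite{DPS} with volume comparison, as in \cite{To1,RZ}. We write $\omega_E$ for
the Euclidean K\"ahler form on the unit ball $B\subset\C^n$.

\begin{lemma}\label{lem:diam}
Let $(Z,\omega)$ be a compact connected Ricci-flat K\"ahler manifold of complex
dimension $n$ and volume at most $\Lambda$. Suppose that $B$ is holomorphically
embedded in $Z$ in such a way that
\[
\omega^n\geq\Lambda^{-1}\omega_E^n\ \text{ on }B,
\qquad \int_B\omega\wedge\omega_E^{n-1}\leq\Lambda .
\]
Then $\diam(Z,\omega)\leq C(n,\Lambda)$.
\end{lemma}

\begin{proof}
Put $\tau=(\tr_{\omega_E}\omega)^{1/2}$. For $x,y\in B$ we have
$d_\omega(x,y)\leq2\int_0^1\tau((1-t)x+ty)\,dt$. Integrate over $B\times B$,
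changing the variable $y$ for $t\geq\frac12$ and the variable $x$ for
$t\leq\frac12$. With the Cauchy--Schwarz inequality this gives
\[
\int_{B\times B}d_\omega\leq C(n)\int_B\tau\leq C(n,\Lambda).
\]
Hence there are $x\in B$ and $R=R(n,\Lambda)$ such that $B_\omega(x,R)$ contains
half of $B$ with respect to Lebesgue measure. Thus
$\vol B_\omega(x,R)\geq c(n,\Lambda)>0$.

If $y\in Z$ has distance $L>R$ from $x$, then $B_\omega(x,R)$ lies in
$B_\omega(y,L+R)\setminus B_\omega(y,L-R)$. The Bishop--Gromov inequality yields
\[
c(n,\Lambda)\leq\Big(1-\Big(\frac{L-R}{L+R}\Big)^{2n}\Big)\Lambda
\leq\frac{4nR\Lambda}{L+R},
\]
which bounds $L$.
\end{proof}

\section{Metrics on free quotients of products}\label{sec:free}

The aim of this section is to turn invariant metrics for a non-free action into
metrics on a closed manifold.

\begin{theorem}\label{thm:free}
Let a finite $2$-group $H$ act smoothly on a closed simply connected manifold $Z$,
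and let $\eps\in H$ be a central involution without fixed points. Then there is a
free action of a finite $2$-group $\Gamma$ on a power $Z^k$ with the following
properties, where $M=Z^k/\Gamma$.
\begin{enumerate}
\item $\Gamma$ permutes the factors transitively. The stabilizer $\Gamma_0$ of
the first factor acts on that factor through an epimorphism
$\psi\colon\Gamma_0\to H$.
\item For every $H$-invariant metric $g$ on $Z$, the product metric on $Z^k$
descends to a metric $\hat g$ on $M$.
\item If $g$ is in addition a Ricci-flat K\"ahler metric, then the differential of
$g\mapsto\hat g$ restricts to an isomorphism $\E(g)^H\to\E(\hat g)$. It multiplies
$L^2$ norms by a constant which depends only on $k$, $|\Gamma|$ and $\vol(Z,g)$.
\end{enumerate}
The data $\Gamma,\Gamma_0,\psi$ depend only on $(H,\eps)$, and the construction is
natural for $H$-equivariant diffeomorphisms.
\end{theorem}

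The proof rests on a lemma about finite groups. Let $\UT_N(R)$ denote the group
of upper unitriangular $N\times N$ matrices over a ring $R$.

\begin{lemma}\label{lem:group}
Let $H$ be a finite $2$-group and $\eps\in H$ a central involution. There are a
finite $2$-group $\Gamma$, a subgroup $\Gamma_0$ and an epimorphism
$\psi\colon\Gamma_0\to H$ such that every involution of $\Gamma$ is conjugate to
an element of $\psi^{-1}(\eps)$.
\end{lemma}

\begin{proof}
By the regular representation over $\F_2$ and Sylow's theorem, we may assume that
$H\subset\UT_{N-2}(\F_2)$ for some $N\geq4$. Put $b=2N$ and
$\Gamma=\UT_N(\Z/2^b)$.

Let $\Gamma_0$ be the subgroup of those matrices whose off-diagonal entries in the
first row and in the last column are divisible by $2^{b-1}$, and whose middle
$(N-2)\times(N-2)$ block reduces modulo $2$ to an element of $H$. This reduction
is an epimorphism $\pi\colon\Gamma_0\to H$. For $\gamma\in\Gamma_0$ write
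$\gamma_{1N}=2^{b-1}s(\gamma)$ with $s(\gamma)\in\Z/2$. We have
\[
(\gamma\gamma')_{1N}=\gamma_{1N}+\gamma'_{1N}
+\sum_{1<i<N}\gamma_{1i}\gamma'_{iN},
\]
and the last sum vanishes. So $s$ is a homomorphism. As $\eps$ is central,
$\psi(\gamma)=\pi(\gamma)\eps^{s(\gamma)}$ is a homomorphism as well. It is onto,
since it is already onto on block diagonal matrices.

Now let $1+X\in\Gamma$ be an involution. Then $X^2=-2X$, so that
$0=X^N=(-2)^{N-1}X$. Hence $X$ is divisible by $2^{N+1}$. It follows that $X^2=0$,
and therefore $2X=0$. So $X=2^{b-1}Y$ for a non-zero strictly upper triangular
matrix $Y$ over $\F_2$. In particular
\[
1+X\in\Gamma_0,\qquad \psi(1+X)=\eps^{Y_{1N}}.
\]
Conjugation in $\Gamma$ acts on $Y$ by conjugation with $\UT_N(\F_2)$. The
$\F_2$-span of the conjugates of $Y$ is a non-zero module for a $2$-group, so it
contains a non-zero fixed vector. The only non-zero strictly upper triangular
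matrix which commutes with $\UT_N(\F_2)$ is the elementary matrix $e_{1N}$.
Consequently some conjugate of $Y$ has $(1,N)$-entry equal to $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
Take $\Gamma,\Gamma_0,\psi$ from Lemma \ref{lem:group} and form the usual
co-induced space
\[
X=\{x\colon\Gamma\to Z\;;\;x(\gamma_0\gamma)=\psi(\gamma_0)x(\gamma)
\text{ for all }\gamma_0\in\Gamma_0,\ \gamma\in\Gamma\},
\]
with the action $(\gamma x)(\gamma')=x(\gamma'\gamma)$. Evaluation at
representatives $1=\gamma_1,\dots,\gamma_k$ of $\Gamma_0\backslash\Gamma$
identifies $X$ with $Z^k$. Each element of $\Gamma$ then acts by a permutation of
the factors composed with an element of $H^k$, and (1) and (2) follow.

If $\gamma\in\psi^{-1}(\eps)$ fixed $x$, then $x(1)=x(\gamma)=\eps x(1)$, which
is impossible. By Lemma \ref{lem:group}, no involution of $\Gamma$ has a fixed
point. So the $2$-group $\Gamma$ acts freely.

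For (3), decompose symmetric $2$-tensors on $Z^k$ into blocks according to the
product structure. On each block, $\Delta_L$ is a sum of commuting operators, one
for each factor. These are the Lichnerowicz Laplacian and the Hodge Laplacians on
functions and on $1$-forms of $Z$. All are non-negative by (F1), and $Z$ has no
harmonic $1$-forms. Therefore the kernel of $\Delta_L$ on $Z^k$ is the direct sum
of $k$ copies of $\R g\oplus\E(g)$. By (1), projection to the first copy
identifies its $\Gamma$-invariant part with $\R g\oplus\E(g)^H$. Restricting to
trace-free tensors gives the isomorphism. An element $h\in\E(g)^H$ is mapped to a
tensor with squared norm $k\vol(Z,g)^{k-1}|\Gamma|^{-1}\|h\|^2$.
\end{proof}

\section{Metrics on quotients of products of hypersurfaces}\label{sec:hyp}

Here we construct the manifold and the component in Theorem \ref{thm:main}. Fix
$j\geq2$ and put
\[
d=2^{j+1},\qquad m=d/2,\qquad r=d/4-1,\qquad \xi=e^{\pi i/d}.
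\]
Thus $2r=2^j-2$. Let $V$ be the space of complex binary forms $p$ of degree $d$
with
\[
p(-x,y)=p(x,y),\qquad p(y,x)=-p(x,y).
\]
It has the basis $x^{2a}y^{d-2a}-x^{d-2a}y^{2a}$, $0\leq a\leq r$. By comparing
dimensions we see that its elements are exactly the forms
\begin{equation}\label{eq:V}
p=(x^4-y^4)\,q(x^4+y^4,x^2y^2),\qquad q\text{ a binary form of degree }r.
\end{equation}
Let $P\subset\PP(V)$ be the Zariski open set of forms with $d$ distinct roots.

\begin{lemma}\label{lem:roots}
$P$ is non-empty, hence connected. Every root of every non-zero $p\in V$ has
multiplicity at most $d/2-1$.
\end{lemma}

\begin{proof}
Put $z=x/y$. The map $z\mapsto z^2+z^{-2}$ has local degree two at
$0,\infty,\pm1,\pm i$, which lie over $\infty,2,-2$, and local degree one
elsewhere. By \eqref{eq:V}, all multiplicities are therefore at most
$1+2r=d/2-1$. If $q$ has $r$ distinct roots different from $\infty,\pm2$, then
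$[p]\in P$.
\end{proof}

Use coordinates $(u,v)\in\C^m\times\C^m$ on $\PP^{d-1}$. For $p,p'\in V$ with
distinct roots, put
\[
F_p(u)=p(u_1,u_2)+u_3^d+\dots+u_m^d,\qquad
Z_{p,p'}=\{F_p(u)+F_{p'}(v)=0\}.
\]
This is a smooth hypersurface of degree $d$. Let $\bar p\in V$ be obtained from
$p$ by conjugating the coefficients. We write $Z_p=Z_{p,\bar p}$ and
$f_p=F_p(u)+F_{\bar p}(v)$, and denote by $g_p$ the Ricci-flat K\"ahler metric on
$Z_p$ in the class of the Fubini--Study form $\omega_{FS}$.

Let $G\subset U(m)$ be generated by the following maps, which fix all coordinates
that are not mentioned:
\begin{enumerate}
\item[(a)] $(u_1,u_2)\mapsto(-u_1,u_2)$ and $(u_1,u_2)\mapsto(\xi u_2,\xi u_1)$;
\item[(b)] $u_a\mapsto\xi^2u_a$, for a single index $a\geq3$;
\item[(c)] $u\mapsto\xi u$.
\end{enumerate}
Then $G$ is a finite $2$-group. It contains
$(u_1,u_2)\mapsto(\xi^2u_1,\xi^2u_2)$, and the maps (a) act irreducibly on $\C^2$.
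Since $\xi^d=-1$, we have $F_p\circ\gamma=\chi(\gamma)F_p$ for all $p\in V$, where
the character $\chi$ is $1$ on (a) and (b) and $-1$ on (c).

We let $H=G\times\langle\eps\rangle\cong G\times\Z/2$ act on $\PP^{d-1}$ by
\[
\gamma[u:v]=[\gamma u:\bar\gamma v],\qquad \eps[u:v]=[-\bar v:\bar u].
\]
These maps commute and preserve $Z_p$. The map $\eps$ comes from an antilinear
map with square $-1$, so it is an involution without fixed points. By uniqueness
of Ricci-flat K\"ahler metrics, $H$ acts on $(Z_p,g_p)$ by isometries.

Scaling $(u_1,u_2)$ and $(v_1,v_2)$ by conjugate factors commutes with $H$. So the
$H$-equivariant isometry type of $(Z_p,g_p)$ depends only on $[p]\in P$. By the
equivariant Ehresmann theorem, the $H$-manifolds $Z_p$ form a locally trivial
family. As $P$ is connected, Theorem \ref{thm:free} yields a single closed
manifold $M$ with finite fundamental group and a map
\[
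\Phi\colon P\to\M(M),\qquad [p]\mapsto[c\,\hat g_p].
\]
The constant $c$ normalizes the volume and does not depend on $p$. Locally $\Phi$
is given by smooth families of metrics.

\begin{lemma}\label{lem:open}
The essential part of the differential of $\Phi$ is an isomorphism
$T_{[p]}P\to\E(\hat g_p)$ at every point of $P$.
\end{lemma}

\begin{proof}
By (F3), $H^1(Z_p,T)^G$ is the space of forms $f$ of degree $d$ with
$f\circ\gamma=\chi(\gamma)f$ for all $\gamma\in G$, modulo those in the Jacobian
ideal of $f_p$.

Consider a monomial of such an $f$. Let $\alpha_2$ and $\beta_2$ be its degrees in
$(u_1,u_2)$ and in $(v_1,v_2)$. For $a\geq3$ let $\alpha_a$ and $\beta_a$ be its
degrees in $u_a$ and in $v_a$. The multiplications by $\xi^2$ give
$\alpha_a-\beta_a\equiv0\bmod d$ for every $a$. The map (c) gives
$\sum_a(\alpha_a-\beta_a)\equiv d\bmod 2d$. So one of the $\alpha_a,\beta_a$ is
equal to $d$ and all others vanish. Using (a), we conclude that
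\[
f=\dot p(u_1,u_2)+\dot p'(v_1,v_2)+\sum_{a\geq3}(c_au_a^d+c_a'v_a^d),
\qquad \dot p,\dot p'\in V.
\]

The forms $u_a^d$, $v_a^d$, $p(u_1,u_2)$ and $\bar p(v_1,v_2)$ lie in the Jacobian
ideal. Conversely, suppose that $f$ lies in this ideal. Setting all variables
except $u_1,u_2$ equal to zero, we see that $\dot p$ is the derivative of $p$ along
a linear vector field on $\C^2$. Both $p$ and $\dot p$ are invariant under the
irreducible group generated by (a), so we may average the vector field over this
group. By Schur's lemma it becomes a multiple of the Euler field. Thus
$\dot p\in\C p$, and in the same way $\dot p'\in\C\bar p$. Hence
\[
H^1(Z_p,T)^G\cong V/\C p\oplus V/\C\bar p,
\]
which has complex dimension $2r$.

By (F1), this space is $\E(g_p)^G$, and the antiholomorphic involution $\eps$ acts
on it antilinearly. So $\E(g_p)^H$ has real dimension $2r=\dim_\R P$. The
Kodaira--Spencer map $\dot p\mapsto(\dot p,\bar{\dot p})$ of our family is
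injective on $T_{[p]}P=V/\C p$. The claim now follows from (F2) and Theorem
\ref{thm:free}(3).
\end{proof}

\begin{lemma}\label{lem:proper}
If $\Phi([p_l])$ converges in the moduli space of all metrics on $M$, then
$([p_l])$ has a subsequence which converges in $P$.
\end{lemma}

\begin{proof}
The injectivity radii of the metrics $\hat g_{p_l}$ have a positive lower bound.
Passing to universal coverings, we get a lower bound $\iota>0$ for the injectivity
radii of the $(Z_{p_l},g_{p_l})$.

The plane curve $\Sigma_l=\{p_l(u_1,u_2)+u_3^d=0\}\subset Z_{p_l}$ is a component
of the fixed point set of $\diag(\xi^2,\xi^2,\xi^2,1,\dots,1)\in G$. So it is
totally geodesic, and each of its non-contractible closed curves has length at
least $2\iota$. Its area $a_0$ is determined by its degree and does not depend on
$l$. By the length--area inequality, every annulus in $\Sigma_l$ with
non-contractible core has conformal modulus at most $a_0/(2\iota)^2$.

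Suppose that a subsequence of $([p_l])$ converges to a point of
$\PP(V)\setminus P$. The limit has a root of multiplicity $\mu$ with
$2\leq\mu<d/2$. Around this root there are round annuli $A_l\subset\PP^1$, with
moduli tending to infinity, which contain no root of $p_l$ and separate $\mu$ roots
from the other $d-\mu$.

The projection $\Sigma_l\to\PP^1$ to $[u_1:u_2]$ is a cyclic covering of degree
$d$, totally ramified over the roots of $p_l$. The preimage of a disc containing
$\nu\geq2$ roots is thus connected and has Euler characteristic $d-\nu(d-1)<0$.
This applies to both discs complementary to $A_l$. So the core of a component of
the preimage of $A_l$ is either non-separating, or it separates $\Sigma_l$ into two
surfaces which are not discs. In both cases it is non-contractible. The modulus of
this component is at least $1/d$ times that of $A_l$, a contradiction.
\end{proof}

\begin{cor}\label{cor:component}
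$\CC=\Phi(P)$ is a connected component of the moduli space of unit volume Einstein
metrics on $M$, and hence of $\M(M)$. It is a non-compact orbifold of dimension
$2r$.
\end{cor}

\begin{proof}
Fix $[p]\in P$ and move the family of metrics near $[p]$ into the slice of Theorem
\ref{thm:koiso}. This gives a smooth map from a neighborhood of $[p]$ to $W$. By
Lemma \ref{lem:open} it is a local diffeomorphism. So its image contains all
Einstein metrics in the slice close to $c\,\hat g_p$. Therefore $\CC$ is open, and
it is locally the quotient of $W$ by the isometry group. This group is finite by
Bochner's theorem, because $\pi_1(M)$ is finite.

The set $\CC$ is connected, and it is closed by Lemma \ref{lem:proper}. The same
lemma shows that it is not compact, since $P$ is not.
\end{proof}

\section{Diameters of the component and of its metrics}\label{sec:diam}

It remains to prove parts (2) and (3) of Theorem \ref{thm:main}. Both follow from
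estimates for a single integral.

For $p\in V$ let $|p|$ be the function $|p(x,y)|/(|x|^2+|y|^2)^{d/2}$ on $\PP^1$.
The substitution $x=zy$ gives
\begin{equation}\label{eq:A}
A(p):=\vol\{(x,y)\in\C^2\,;\,|p(x,y)|\leq1\}
=c_0\int_{\PP^1}|p|^{-4/d}\,\omega_{FS},
\end{equation}
with a universal constant $c_0>0$. We fix a Hermitian norm $\|\cdot\|$ on $V$ which
is invariant under conjugation. In this section, constants do not depend on $p$.

\begin{lemma}\label{lem:holder}
On the unit sphere of $V$, the function $A$ is finite, positive and H\"older
continuous.
\end{lemma}

\begin{proof}
Let $\delta\leq1$ be the chordal distance on $\PP^1$. If $\|p\|=1$ and $p$ has the
roots $z_1,\dots,z_d$, then $|p|(z)=c(p)\prod_a\delta(z,z_a)$. Here
$c(p)\geq\max|p|$ is bounded below. By Lemma \ref{lem:roots} and compactness of the
unit sphere, there is $\rho>0$ such that no disc of radius $\rho$ contains more
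than $d/2-1$ of the $z_a$. Hence
\[
|p|(z)\geq C^{-1}\min_a\delta(z,z_a)^{d/2-1}.
\]
Choose $0<\eta\leq1$ with $(4/d+\eta)(d/2-1)<2$. Then
$\int|p|^{-4/d-\eta}\,\omega_{FS}\leq C$, and in particular $A(p)$ is finite.

For $0<s\leq1$ and $a,b>0$ we have
\[
|a^{-s}-b^{-s}|\leq|a-b|^\eta\,(a^{-s-\eta}+b^{-s-\eta}).
\]
Indeed, if $a\leq b$, the left hand side is at most $a^{-s}\min\{1,(b-a)/a\}$.
Apply this with $s=4/d$, $a=|p|(z)$, $b=|p'|(z)$ and integrate. We obtain
$|A(p)-A(p')|\leq C\|p-p'\|^\eta$.
\end{proof}

Let $\Omega_{p,p'}$ be the holomorphic volume form on $Z_{p,p'}$ given by the
Poincar\'e residue. In the chart $v_m=1$, with coordinates $w\in\C^{d-1}$, the
hypersurface is $\{Q=-1\}$, where $Q=F_p(u)+F_{p'}(v)-v_m^d$, and
$\Omega_{p,p'}=dw/dQ$. This form depends holomorphically on $(p,p')$.

\begin{lemma}\label{lem:product}
There is a constant $c_1>0$ with
$\int_{Z_{p,p'}}|\Omega_{p,p'}|^2=c_1A(p)A(p')$.
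\end{lemma}

\begin{proof}
Let $\mu$ be the push-forward of Lebesgue measure under a non-zero homogeneous
polynomial of degree $d$ on $\C^e$. Then $\mu(\lambda S)=|\lambda|^{2e/d}\mu(S)$
for $\lambda\in\C^*$ and Borel sets $S\subset\C$. If $\mu$ is finite on the unit
disc, it is therefore a multiple of the measure with density $|t|^{2e/d-2}$. So the
push-forward under $p$ is $A(p)$ times a fixed measure, and similarly for $p'$.

The polynomial $Q$ is the sum of $p$, $p'$ and $d-5$ powers, all in separate
variables. Its push-forward measure is the convolution of those of the summands.
Hence it is $A(p)A(p')$ times a fixed measure. On the other hand, by the coarea
formula and homogeneity, it has the density
\[
t\mapsto\text{const}\cdot\int_{\{Q=t\}}|dw/dQ|^2
=\text{const}\cdot|t|^{-2/d}\int_{Z_{p,p'}}|\Omega_{p,p'}|^2 .
\]
Comparing the two expressions proves the lemma.
\end{proof}

\begin{prop}\label{prop:L2}
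$\CC$ has finite $L^2$ diameter.
\end{prop}

\begin{proof}
Put $\varphi([p])=-\log(\|p\|^{4/d}A(p))$. By Lemma \ref{lem:holder} this is an
$\eta$-H\"older function on $\PP(V)$. By (F2) and Lemma \ref{lem:product}, it is
smooth on $P$, and the Weil--Petersson metric of the family $Z_{p,p'}$ over
$P\times P$ is a constant multiple of the product of two copies of
\[
\theta=-i\partial\bar\partial\log A
=\tfrac2d\,i\partial\bar\partial\log\|p\|^2+i\partial\bar\partial\varphi .
\]
In particular $\theta\geq0$. Since $A(\bar p)=A(p)$, conjugation is an isometry of
$(P,\theta)$. By Theorem \ref{thm:free}(3), the pull-back of the $L^2$ metric under
$\Phi$ is thus a constant multiple of the metric $\theta$. So it suffices to bound
the diameter of $(P,\theta)$.

Let $x,y\in P$ and let $\ell\subset\PP(V)$ be a projective line through them, with
its Fubini--Study metric and area element $dS$. The set $\ell\setminus P$ is
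finite. On $\ell\cap P$ write $\theta=\lambda^2\,dS$ with $\lambda\geq0$.

The local potentials of $\theta$ on $\ell$ are continuous, and subharmonic outside
a finite set. So they are subharmonic everywhere. Let $D_\rho\subset\ell$ be a disc
of small radius $\rho$ with center $o$. Choose a cut-off function $\beta\geq0$ which
is $1$ on $D_\rho$, is supported in $D_{2\rho}$, and has second derivatives bounded
by $C\rho^{-2}$. Then
\[
\int_{D_\rho}\lambda^2\,dS\leq C\rho^2
+\int_\ell(\varphi-\varphi(o))\,i\partial\bar\partial\beta\leq C\rho^\eta .
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:morrey}
\int_{D_\rho}\lambda\,dS\leq C\rho^{1+\eta/2}.
\end{equation}
By covering $\ell$ with small discs we see that this holds for all $\rho$. The
constant does not depend on $\ell$.

For $z\in\ell$ let $L(z)$ be the $\theta$-length of the broken Fubini--Study
geodesic from $x$ via $z$ to $y$. For almost all $z$ this path lies in $P$. Using
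polar coordinates around $x$ and $y$, and then \eqref{eq:morrey} on dyadic annuli,
we find
\[
\int_\ell L\,dS\leq C\int_\ell\Big(\frac{1}{d_{FS}(x,\cdot)}
+\frac{1}{d_{FS}(y,\cdot)}\Big)\lambda\,dS
\leq C\sum_{l\geq0}2^{-l\eta/2}.
\]
So $x$ and $y$ can be joined in $P$ by a path whose length is bounded independently
of $x$ and $y$.
\end{proof}

\begin{prop}\label{prop:nocollapse}
The diameters of the metrics in $\CC$ are uniformly bounded.
\end{prop}

\begin{proof}
Since $\diam(M,\hat g_p)\leq\sqrt k\,\diam(Z_p,g_p)$, it is enough to consider
$Z_p$, with $\|p\|=1$. Put $n=d-2$ and let $\omega$ be the K\"ahler form of $g_p$.

In the chart $v_m=1$, let $w'\in\C^n$ be the coordinates other than $u_m$, and
write $f_p=1+u_m^d+R_p(w')$. On a ball $B'$ around $0$ whose radius does not depend
on $p$, we have $|R_p|\leq\frac12$. So $Z_p$ contains the graph
$u_m=\xi(1+R_p)^{1/d}$ over $B'$. On this graph,
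\[
\omega_{FS}\geq C^{-1}\omega_E,\qquad
|\Omega_{p,\bar p}|^2=\Big|\frac{dw'}{d\,u_m^{d-1}}\Big|^2\geq C^{-1}\omega_E^n .
\]
The first inequality gives
\[
\int_{B'}\omega\wedge\omega_E^{n-1}\leq C\int_{Z_p}\omega\wedge\omega_{FS}^{n-1}
=C\int_{Z_p}\omega_{FS}^n,
\]
and the right hand side is constant. Because $\omega$ is Ricci-flat,
\[
\omega^n=\frac{\int_{Z_p}\omega_{FS}^n}{\int_{Z_p}|\Omega_{p,\bar p}|^2}\,
|\Omega_{p,\bar p}|^2 .
\]
The denominator is bounded above by Lemmas \ref{lem:holder} and \ref{lem:product}.
So $\omega^n\geq C^{-1}\omega_E^n$ on $B'$. After rescaling $B'$ to the unit ball,
Lemma \ref{lem:diam} applies.
\end{proof}

Corollary \ref{cor:component} and Propositions \ref{prop:L2} and
\ref{prop:nocollapse} together prove Theorem \ref{thm:main}.

\section{Metrics on quotients of products of K3 surfaces}\label{sec:K3}

We now prove Theorem \ref{thm:K3}. The facts on K3 surfaces that we use can be
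found in \cite[Chapter VIII]{BHPV}.

Let $E=\C/\Z[i]$, let $T=E\times E$, and let $Z$ be the Kummer surface of $T$. Let
$H$ be the finite $2$-group of automorphisms of $Z$ induced by the translations by
$2$-torsion points and by the maps $(x,y)\mapsto(ix,y)$ and $(x,y)\mapsto(y,x)$.
With $a=(1+i)/2$, it contains Lieberman's involution
\[
\eps(x,y)=(-x+a,y+a).
\]
Since $ia=a$ in $E$, this map commutes with all the generators modulo $\pm1$.
Neither $\eps$ nor $-\eps$ has a fixed point on $T$. So $\eps$ is central in $H$
and acts freely on $Z$. Let $M=Z^k/\Gamma$ be given by Theorem \ref{thm:free}.

Let $\vartheta\in H^2(Z;\Z)$ be the class induced by the product polarization of
$T$, and let $e$ be the sum of the sixteen exceptional curves. Then
\begin{equation}\label{eq:N}
\vartheta^2=4,\qquad \vartheta\cdot e=0,\qquad e^2=-32 .
\end{equation}
Put $N=\R\vartheta\oplus\R e$. Let $\Pi\subset H^2(Z;\R)$ be spanned by the real
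and imaginary parts of a holomorphic $2$-form.

\begin{lemma}\label{lem:periods}
\begin{enumerate}
\item $H^2(Z;\R)^H=N$. Every $H$-invariant positive definite three-dimensional
subspace of $H^2(Z;\R)$ has the form $\Pi\oplus\R\kappa$ with $\kappa\in N$.
\item The isometries of $H^2(Z;\Z)$ which act trivially on $N^\perp$ act
cocompactly on the hyperbola $\{\kappa\in N\,;\,\kappa^2=2\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
There is an $H$-invariant orthogonal decomposition
$H^2(Z;\R)=N\oplus\Pi\oplus W_1\oplus W_2$. Here $W_1$ comes from the primitive
$(1,1)$-classes on $T$, and $W_2$ is the complement of $e$ in the span of the
exceptional curves. Both are negative definite.

The translations act trivially on $N\oplus\Pi\oplus W_1$ and fix no non-zero vector
of $W_2$. The map $(x,y)\mapsto(ix,iy)$ acts by $-1$ on $\Pi$ and trivially on
$N\oplus W_1$. The linear part of $H$ acts irreducibly on $\C^2$, so it fixes no
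non-zero vector of $W_1$. Thus no two of the representations $N$, $\Pi$ and
$W_1\oplus W_2$ have a common irreducible constituent. Every invariant subspace is
therefore the sum of its intersections with these three spaces. As $N$ has
signature $(1,1)$, claim (1) follows.

By \eqref{eq:N}, the lattice $N\cap H^2(Z;\Z)$ is indefinite and does not represent
zero. By Pell's equation it has an isometry of infinite order. A power of this
isometry acts trivially on the discriminant group, and so extends by the identity
on $N^\perp$. This proves (2).
\end{proof}

\begin{lemma}\label{lem:split}
Let $g$ be a metric of non-negative scalar curvature on $M$. Then the universal
covering of $(M,g)$ is a Riemannian product of $k$ copies of a Ricci-flat K3
surface $Z'$. Moreover, there is a lattice isometry $H^2(Z';\Z)\cong H^2(Z;\Z)$
which takes the space of self-dual classes of $Z'$ to an $H$-invariant subspace.
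\end{lemma}

\begin{proof}
The universal covering $Z^k$ is spin and has $\hat A$-genus $2^k$. By the
Lichnerowicz formula, the lifted metric has a parallel spinor and is Ricci-flat
\cite{Hi}. Consider its de Rham factors. Each of them is closed, simply connected
and spin, has non-zero $\hat A$-genus, and all its harmonic spinors are parallel.

By \cite{WaM}, such a factor, of dimension $4l$, has holonomy $SU(2l)$, $Sp(l)$ or
$\mathrm{Spin}(7)$. Its space of parallel spinors has dimension $2$, $l+1$ or $1$,
respectively. So $|\hat A|\leq2^l$, with equality only if $l=1$. Since
$\hat A(Z^k)=2^k$, the factors are $k$ K3 surfaces $Z_1',\dots,Z_k'$.

We now have two decompositions $H^2(Z^k;\R)=\bigoplus V_a=\bigoplus V_a'$, coming
from the two product structures. Let $q_a$ and $q_a'$ be the intersection forms of
the factors, regarded as quadratic polynomials on $H^2(Z^k;\R)$. They are
irreducible, and both $\prod q_a$ and $\prod q_a'$ are non-zero multiples of
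$x\mapsto\int x^{2k}$. After renumbering, $q_a'=c_aq_a$ for constants $c_a$. Since
$V_a$ is the intersection of the radicals of the $q_b$ with $b\neq a$, we get
$V_a'=V_a$. Both forms are unimodular of signature $(3,19)$ on
$V_a\cap H^2(Z^k;\Z)$. Hence $c_a=1$.

The group $\Gamma$ acts by isometries of the lifted metric. So it permutes the
$Z_a'$, in the same way as it permutes the $V_a$. In particular all $Z_a'$ are
isometric to $Z'=Z_1'$. The group $\Gamma_0$ acts on $Z'$ by isometries and thus
preserves the self-dual classes in $V_1'=V_1$. It acts on $V_1$ through the
epimorphism $\psi$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:K3}]
The $H$-invariant K\"ahler classes on $Z$ form a non-empty open cone in $N$. The
corresponding Ricci-flat metrics are $H$-invariant. As $H$ acts holomorphically,
they give a one-parameter family of unit volume Ricci-flat K\"ahler metrics on $M$.
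An isometry between two of these induces an isometry between the factors of their
universal coverings. So the two spaces of self-dual classes differ by an element of
the countable group $O(H^2(Z;\Z))$. Hence the family contains a continuum of
isometry classes.

Now let $g$ have non-negative scalar curvature, and scale it so that the factor
$Z'$ of Lemma \ref{lem:split} has volume one. Then $\vol(M,g)=1/|\Gamma|$ and
$\diam(M,g)\leq\sqrt k\,\diam Z'$. So it suffices to bound $\diam Z'$.

By Lemmas \ref{lem:split} and \ref{lem:periods}(1), there are a parallel complex
structure on $Z'$ and a Hodge isometry $H^2(Z';\Z)\to H^2(Z;\Z)$ which takes the
K\"ahler class to some $\kappa\in N$ with $\kappa^2=2$. We compose with $\pm1$ and
with an isometry from Lemma \ref{lem:periods}(2). In this way we may assume that
$\kappa$ lies in a fixed compact subset of the positive cone of $Z$.

By the Torelli theorem there is a biholomorphism $Z'\to Z$ which carries the
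K\"ahler form of $Z'$ to a form $\omega$ with $[\omega]=w\kappa$. Here $w$ lies in
the group generated by the reflections in $(-2)$-curves. Since $w\kappa$ lies in
the fundamental chamber of this group, $\kappa-w\kappa$ is a non-negative linear
combination of $(-2)$-curves. So for a fixed K\"ahler form $\omega_0$ on $Z$,
\[
\int_Z\omega\wedge\omega_0\leq\kappa\cdot[\omega_0]\leq C .
\]
All unit volume Ricci-flat K\"ahler metrics on $Z$ have the same volume form. Thus
Lemma \ref{lem:diam}, applied to a fixed relatively compact coordinate ball in $Z$,
bounds $\diam Z'$ independently of $g$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{An} M.~T. Anderson, \emph{The $L^2$ structure of moduli spaces of
Einstein metrics on 4-manifolds}, Geom. Funct. Anal. 2 (1992).

\bibitem{BHPV} W.~Barth, K.~Hulek, C.~Peters and A.~Van de Ven, \emph{Compact
complex surfaces}, second edition, Springer, 2004.

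\bibitem{Be} A.~L. Besse, \emph{Einstein manifolds}, Springer, 1987.

\bibitem{BDP} R.~G. Bettiol, A.~Derdzinski and P.~Piccione, \emph{Teichm\"uller
theory and collapse of flat manifolds}, Ann. Mat. Pura Appl. 197 (2018).

\bibitem{DM} P.~Deligne and G.~D. Mostow, \emph{Monodromy of hypergeometric
functions and non-lattice integral monodromy}, Publ. Math. IH\'ES 63 (1986).

\bibitem{DPS} J.-P. Demailly, T.~Peternell and M.~Schneider, \emph{K\"ahler
manifolds with numerically effective Ricci class}, Compositio Math. 89 (1993).

\bibitem{GvG} A.~Garbagnati and B.~van Geemen, \emph{The Picard--Fuchs equation of
a family of Calabi--Yau threefolds without maximal unipotent monodromy}, Int. Math.
Res. Not. (2010).

\bibitem{GW} M.~Gross and P.~M.~H. Wilson, \emph{Large complex structure limits of
K3 surfaces}, J. Differential Geom. 55 (2000).

\bibitem{HS} G.~Hiss and A.~Szczepa\'nski, \emph{On torsion free crystallographic
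groups}, J. Pure Appl. Algebra 74 (1991).

\bibitem{Hi} N.~Hitchin, \emph{Harmonic spinors}, Adv. Math. 14 (1974).

\bibitem{Ko} N.~Koiso, \emph{Einstein metrics and complex structures}, Invent.
Math. 73 (1983).

\bibitem{KS} M.~Kontsevich and Y.~Soibelman, \emph{Homological mirror symmetry and
torus fibrations}, in: Symplectic geometry and mirror symmetry, World Scientific,
2001.

\bibitem{OV} H.~Ooguri and C.~Vafa, \emph{On the geometry of the string landscape
and the swampland}, Nuclear Phys. B 766 (2007).

\bibitem{Ro} J.~C. Rohde, \emph{Maximal automorphisms of Calabi--Yau manifolds
versus maximally unipotent monodromy}, Manuscripta Math. 131 (2010).

\bibitem{RZ} X.~Rong and Y.~Zhang, \emph{Continuity of extremal transitions and
flops for Calabi--Yau manifolds}, J. Differential Geom. 89 (2011).

\bibitem{Ta} S.~Takayama, \emph{On moderate degenerations of polarized Ricci-flat
K\"ahler manifolds}, J. Math. Sci. Univ. Tokyo 22 (2015).

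\bibitem{Th} W.~P. Thurston, \emph{Shapes of polyhedra and triangulations of the
sphere}, Geom. Topol. Monogr. 1 (1998).

\bibitem{Ti} G.~Tian, \emph{Smoothness of the universal deformation space of
compact Calabi--Yau manifolds and its Petersson--Weil metric}, in: Mathematical
aspects of string theory, World Scientific, 1987.

\bibitem{Tod} A.~N. Todorov, \emph{The Weil--Petersson geometry of the moduli space
of $SU(n\geq3)$ (Calabi--Yau) manifolds I}, Comm. Math. Phys. 126 (1989).

\bibitem{To1} V.~Tosatti, \emph{Limits of Calabi--Yau metrics when the K\"ahler
class degenerates}, J. Eur. Math. Soc. 11 (2009).

\bibitem{To2} V.~Tosatti, \emph{Families of Calabi--Yau manifolds and canonical
singularities}, Int. Math. Res. Not. (2015).

\bibitem{TW} W.~Tuschmann and M.~Wiemeler, \emph{On the topology of moduli spaces
of non-negatively curved Riemannian metrics}, Math. Ann. 384 (2022).

\bibitem{VZ} E.~Viehweg and K.~Zuo, \emph{Complex multiplication,
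Griffiths--Yukawa couplings, and rigidity for families of hypersurfaces},
J. Algebraic Geom. 14 (2005).

\bibitem{Vo} C.~Voisin, \emph{Hodge theory and complex algebraic geometry II},
Cambridge University Press, 2003.

\bibitem{WaC} C.-L. Wang, \emph{On the incompleteness of the Weil--Petersson metric
along degenerations of Calabi--Yau manifolds}, Math. Res. Lett. 4 (1997).

\bibitem{WaM} M.~Y. Wang, \emph{Parallel spinors and parallel forms}, Ann. Global
Anal. Geom. 7 (1989).

\bibitem{Ya} S.-T. Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold
and the complex Monge--Amp\`ere equation I}, Comm. Pure Appl. Math. 31 (1978).

\bibitem{ZY} J.~Q. Zhong and H.~C. Yang, \emph{On the estimate of the first
eigenvalue of a compact Riemannian manifold}, Sci. Sinica Ser. A 27 (1984).

\end{thebibliography}

\end{document}
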